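\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}

\newcommand{\lm}{\longrightarrow}
\newcommand{\s}{\sigma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\oy}{\mathcal{O}_{Y}}
\newcommand{\calm}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\title[Exotic del Pezzo Orders and Square Roots of Conics]{Line Bundles on Exotic del Pezzo Orders and Square Roots of Conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chan and Kulkarni showed that line bundles with minimal second Chern class, on a maximal quaternion order on $\PP^2$ ramified on a smooth quartic, are parametrised by a point or by a smooth curve of genus two. We give an elementary proof using Cramer's rule and a normal form for $2\times 2$ matrices. It also gives a presentation of each bundle and the equation of the curve.
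\end{abstract}
\maketitle

We work over an algebraically closed field $k$ of characteristic 0. Parameter schemes $S$ and commutative $k$-algebras $R$ are of finite type over $k$, and need not be reduced. Modules are coherent left modules.

\section{Introduction} \label{sintro}

For an order on a projective surface, the role of the Picard scheme is played by the moduli schemes of rank one modules \cite{HS}. Chan and Kulkarni \cite{CK} computed such schemes for the maximal quaternion orders $A$ on $\PP^2$, ramified on a smooth quartic, which were constructed in \cite{C}. An $A$-line bundle is a rank two vector bundle on the double plane $Y$ branched along the quartic, and its Chern classes are taken there. The main result of \cite{CK} (proposition~6.1 and theorem~6.11) says that if $c_1$ is fixed and $c_2$ is as small as possible, then the coarse moduli scheme is a point or a smooth genus two curve. We give a new proof of this result, which is theorem~\ref{tmain} below.

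The curve is the hard case. In \cite{CK}, bundles on $Y$ are produced by Serre's construction, tested for stability and assembled into a family. The moduli scheme of semistable bundles on $Y$ is used to show that they carry $A$-module structures, and these structures are counted. The genus is then found using the existence, projectivity and smoothness of the moduli scheme of $A$-line bundles.

We replace these steps with one observation. A line bundle of the relevant type has two sections $u_1,u_2$, and their wedge product $a=u_1\wedge u_2$ can be regarded as a section of $A(1)$, so it acts on the bundle. By Cramer's rule, it acts on $u_1,u_2$ through a $2\times 2$ matrix $X$ of linear forms. Now $a^2$ is a quadratic form $q_a$ on $\PP^2$, so $X^2=q_aI$, and the pair $(a,X)$ determines the bundle. Choosing $X$ up to conjugacy amounts to choosing a square root of the discriminant of $q_a$, which is a binary sextic in $a$. This gives the curve. The argument works over any base, so we need no deformation theory, no Bogomolov inequality and no existence theorem for moduli schemes.

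Several ingredients are known. The numerical observations of section~\ref{schern}, and the identification of the bundle in the point case, follow \cite{CK}; we include their short proofs. Lemma~\ref{lbasis} exhibits $A$ as a Clifford algebra, a point of view on quaternion orders developed by Chan and Ingalls \cite{CI}. Lemma~\ref{lnormal} is a small case of the classical theory of matrix factorisations of quadratic forms (see \cite{BEH}). The curve itself appears in the work of Iliev \cite{I} as the space of rulings of a family of quadrics, and in that of Bruin \cite[section~5]{B} as the curve whose Jacobian is the Prym variety of a double cover of the quartic. Its appearance here is consistent with the work of Shen \cite{S}, who starts from the theorem of Chan and Kulkarni, shows that their moduli space is fine, and identifies its Jacobian with the intermediate Jacobian of the associated conic bundle. For an order ramified on two conics, Lerner \cite{L} obtained a genus two curve by way of a Hilbert scheme.

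Section~\ref{sreview} recalls the order and the moduli problem, and section~\ref{schern} deals with Chern classes. The conics $q_a$ and their square roots are studied in section~\ref{sconics}. The last section proves the theorem.

\section{Review of the Order and its Moduli Problem} \label{sreview}

In this section we fix notation and list the standard facts that will be used.

Let $\pi:Y\lm\PP^2$ be the double cover branched along a smooth quartic, $\s$ its involution and $H$ the pullback of a line. Then $Y$ is a del Pezzo surface with $K_Y=-H$ and $H^2=2$. The group $\Pic Y$ is torsion-free and $\pi_*\oy=\calo\oplus\calo(-2)$. In particular, the sections of $\oy(H)$ are the linear forms in the coordinates $x_1,x_2,x_3$ of $\PP^2$. For a divisor $D$ and a rank $r$ bundle $V$ on $Y$ we have
\begin{equation} \label{edouble}
D+\s D\sim (D.H)H, \qquad \deg\pi_*V=c_1(V).H-2r .
\end{equation}
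An effective divisor with $D.H=1$ maps isomorphically to a line, so is an exceptional curve by adjunction. Hence
\begin{equation} \label{erigid}
h^0(\oy(D))\leq 1 \quad\text{whenever } D.H\leq 1 .
\end{equation}

Fix disjoint exceptional curves $E,E'$ and put $L=\oy(E-E')$. We also write $L$ for its divisor class, so $L.H=0$ and $L.L=-2$. Choose an isomorphism $\phi:L\otimes\s^*L\lm\oy$. Our order is $A=\oy\oplus L_{\s}$, that is, the sheaf $\pi_*(\oy\oplus L)$ with multiplication
\[ (f+z)(g+w)=\bigl(fg+\phi(z\otimes\s^*w)\bigr)+\bigl(fw+\s^*(g)z\bigr) \]
for local sections $f,g$ of $\pi_*\oy$ and $z,w$ of $\pi_*L$. By \cite[theorem~3.6, corollary~4.4 and section~6]{C}, it is a maximal order in a quaternion division algebra $k(A)$ over $k(\PP^2)$.

An $A$-module $M$ is a sheaf on $Y$, and the action of $L_{\s}$ is an isomorphism $\s^*M\simeq L^{-1}\otimes M$ because $\phi$ is an isomorphism. So each global section $u$ of $M$ determines a global section $\bar u$ of $L^{-1}\otimes M$ such that
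\begin{equation} \label{eaction}
z\cdot u=z\otimes\bar u
\end{equation}
for all local sections $z$ of $\pi_*L$ or its twists. We call $M$ an {\em $A$-line bundle} if it is locally projective and its generic fibre has dimension one over $k(A)$. Chern classes are always those of the sheaf on $Y$.

A {\em family} over $S$ is an $S$-flat module $M$ over the pullback $A_S$ of $A$ to $\PP^2\times S$, whose fibres $M_p$ at closed points are $A$-line bundles. It is a rank two vector bundle on $Y\times S$, and (\ref{eaction}) still holds. We use two facts about vector bundles on $Y\times S$, both valid after shrinking $S$ around $p$. If $H^1(V_p)=0$, then sections of $V_p$ extend to $V$ (cohomology and base change, \cite[theorem~III.12.11]{H}). A map of bundles which is an isomorphism over $p$ is an isomorphism, since $Y$ is proper.

Let $\calm$ be the functor of isomorphism classes of families with given Chern classes. Its coarse moduli scheme will be recognised as follows.

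\begin{lemma} \label{lcoarse}
Let $Z$ be a scheme and $\kappa:\calm\lm\Hom(-,Z)$ a natural transformation. Suppose that every morphism $S\lm Z$ comes \'etale locally from a family, and that two families with the same image are \'etale locally isomorphic. Then $Z$ is the coarse moduli scheme of $\calm$.
\end{lemma}
\textbf{Proof.} Schemes are \'etale sheaves, and the hypotheses say that $Z$ is the sheafification of $\calm$. So every map from $\calm$ to a scheme factors uniquely through $Z$. Also $\calm(k)=Z(k)$, as \'etale covers of $\Spec k$ split. \qed

\section{Chern classes of line bundles} \label{schern}

The facts in this section are essentially those of \cite[propositions~2.5, 3.6 and 5.1]{CK}. The first is also noted in \cite{L}.

\begin{lemma} \label{lproj}
An $A$-module $M$ which is locally free of rank 4 on $\PP^2$ is an $A$-line bundle.
\end{lemma}
\textbf{Proof.} On the smooth surface $Y$ the sheaf $M$ is maximal Cohen--Macaulay, hence locally free. So $A\otimes_YM$ is locally projective. If $z$ is a local generator of $L_{\s}$, then $m\mapsto\frac12(1\otimes m+z^{-1}\otimes zm)$ is a local $A$-linear splitting of $A\otimes_YM\lm M$. \qed

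\begin{lemma} \label{lchern}
Let $M$ be an $A$-line bundle.
\begin{enumerate}
\item $c_1(M)=L+nH$ for some integer $n=n(M)$.
\item If $N\lm M$ is a non-zero map of $A$-line bundles, then $n(N)\leq n(M)$. If equality holds, the map is an isomorphism.
\item If $\Hom_Y(\oy(D),M)\neq0$, then $D.H\leq n$.
\item If $n\geq0$, then $h^0(M)\geq\chi(M)=n^2+n+1-c_2(M)$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} (1) Since $\s^*M\simeq L^{-1}\otimes M$, we have $\s c_1=c_1-2L$. By (\ref{edouble}), $2c_1=2L+(c_1.H)H$. Intersecting with $E$ shows that $c_1.H$ is even, and we may divide by 2.

(2) The map is generically an isomorphism because $k(A)$ is a division ring. Its determinant on $Y$ is thus a non-zero section of $\oy((n(M)-n(N))H)$.

(3) Apply (2) to $N=A\otimes_Y\oy(D)$, whose first Chern class is $D+L+\s D=L+(D.H)H$.

(4) As $M^*\simeq M(-c_1)$, Serre duality gives $H^2(M)^*=\Hom_Y(\oy(c_1+H),M)$. This vanishes by (3), since $(c_1+H).H=2n+2>n$. Riemann--Roch gives $\chi(M)=2+\frac12c_1.(c_1+H)-c_2$, which is the stated value. \qed

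\section{Conics and their square roots} \label{sconics}

We now construct the genus two curve and interpret its points as matrices.

Put $F=E+\s E'\sim L+H$. The curves $E$ and $\s E'$ meet once, so $F$ is a fibre of a conic bundle $|F|:Y\lm\PP^1$. This has $8-K_Y^2=6$ singular fibres, each a pair of distinct exceptional curves. No member of $|F|$ is $\s$-invariant, since $F.E=0$ whereas $\s F.E=2$. Consider the two-dimensional space
\[ W=H^0(Y,L(H))\subset H^0(\PP^2,A(1)), \]
and write $F_a\in|F|$ for the divisor of a non-zero $a\in W$. The square of $a$ in $A$ is a section of $\oy(2H)$, and it is $\s$-invariant because it commutes with $a$. So
\[ q_a:=a^2 \]
is a quadratic form in $x_1,x_2,x_3$. It cuts out the conic $\pi_*F_a$. Identifying $q_a$ with its symmetric matrix, we put $d(a)=-4\det q_a$. This is a sextic form on $W$.

\begin{lemma} \label{lsextic}
For $a\neq0$, the form $q_a$ has rank at least 2. The sextic $d$ has six distinct zeros on $|F|=\PP^1$.
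\end{lemma}
\textbf{Proof.} If $F_a$ is irreducible then, not being $\s$-invariant, it maps birationally to its image. So the conic is reduced and irreducible, and $q_a$ has rank 3. If $F_a=F_1+F_2$ is one of the six singular fibres, then $F_2\neq\s F_1$. So $\pi(F_1),\pi(F_2)$ are distinct lines and $q_a$ has rank 2. \qed

\vspace{2mm}

Consequently
\begin{equation} \label{ecurve}
C:\ y^2=d(a), \qquad (a,y)\sim(\lambda a,\lambda^3y),
\end{equation}
is a double cover of $\PP^1$ branched at six points, so is a smooth projective curve of genus two.

For the rest of this section $S=\Spec R$, and $\calo$ is the structure sheaf of $\PP^2\times S$. We call $a\in W\otimes R$ {\em primitive} if it is part of an $R$-basis.

\begin{lemma} \label{lbasis}
If $a,b$ is an $R$-basis of $W\otimes R$, then
\[ A_S=\calo\oplus\calo(-1)a\oplus\calo(-1)b\oplus\calo(-2)ba .\]
\end{lemma}
\textbf{Proof.} We may check this on fibres, so let $R=k$. The function $a/b$ does not lie in $k(\PP^2)$, as its divisor of zeros $F_a$ is not $\s$-invariant. So $a,b$ are independent over $k(\PP^2)$ in the summand $L_{\s}$, and hence $a^2,ba$ are independent in the summand $\oy$. The map $\calo\oplus\calo(-1)^2\oplus\calo(-2)\lm A$ is therefore injective. Both bundles have rank 4 and, by (\ref{edouble}), degree $-4$, so it is an isomorphism. \qed

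\begin{defn} \label{droot}
A {\em root} over $R$ is a pair $(a,X)$, where $a\in W\otimes R$ is primitive and $X=x_1X_1+x_2X_2+x_3X_3$ is a $2\times2$ matrix of linear forms over $R$ with $X^2=q_aI$. It is {\em equivalent} to the roots $(\lambda a,\lambda g^{-1}Xg)$, for $\lambda\in R^*$ and $g\in\GL_2(R)$. We put
\[ y(X)=\tfrac12\tr([X_1,X_2]X_3). \]
\end{defn}

\begin{lemma} \label{lnormal}
Let $a\in W\otimes R$ be primitive. Every root $(a,X)$ satisfies $y(X)^2=d(a)$. Conversely, let $y\in R$ satisfy $y^2=d(a)$. Then \'etale locally on $S$ there is a root $(a,X)$ with $y(X)=y$, and any two such matrices $X$ are \'etale locally conjugate.
\end{lemma}
\textbf{Proof.} Since $y(X)$ is alternating and trilinear in $X_1,X_2,X_3$, a linear change of the variables $x_i$ with determinant 1 alters neither $y(X)$ nor $d(a)$. Work near a closed point $p\in S$. By lemma~\ref{lsextic}, we can complete squares to write $q_a=\alpha x_1^2+\beta x_2^2+\gamma x_3^2$ with $\alpha,\beta$ units. Adjoin $\sqrt{\alpha},\sqrt{-\beta}$ to factor the sum of the first two terms, and rescale $x_3$ to make the total change of variables have determinant 1. Then
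\[ q_a=x_1x_2+d(a)x_3^2 .\]
The equation $X^2=q_aI$ now says that
\[ X_1^2=X_2^2=0,\qquad X_1X_2+X_2X_1=I,\qquad X_3^2=d(a)I, \]
and that $X_3$ anticommutes with $X_1,X_2$. Choose $v$ in the image of $X_1$ with $v(p)\neq0$. Then $X_1v=0$ and $X_1X_2v=v$, so $v,X_2v$ is a basis near $p$. In this basis $X_1,X_2$ are the matrix units $e_{12},e_{21}$, and anticommutation forces $X_3$ to be diagonal with trace zero. Thus
\[ X=\begin{pmatrix} yx_3 & x_1\\ x_2 & -yx_3\end{pmatrix} \]
for some scalar $y$. This matrix has $y(X)=y$, and its square is $q_aI$ exactly when $y^2=d(a)$. All the assertions follow. \qed

\section{The Moduli Spaces for Minimal Second Chern Class} \label{smoduli}

We keep the notation of the previous sections. Twisting by $\calo(1)$ increases $n$ by 2, so only the cases $n=0$ and $n=1$ have to be considered.

\begin{prop} \label{ppoint}
A family of $A$-line bundles with $n=0$ and $c_2\leq0$ is isomorphic to $A_S$ locally on $S$. In particular, $c_2=0$.
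\end{prop}
\textbf{Proof.} By lemma~\ref{lchern}(4) and (2), each fibre $M_p$ has a non-zero section, and the resulting map $A\lm M_p$ is an isomorphism. Lemma~\ref{lbasis} gives $H^1(A)=0$, so the section extends and gives an isomorphism near $p$. \qed

\vspace{2mm}

We turn to $n=1$, and first attach a family to a root $(a,X)$ over $R$. Complete $a$ to a basis $a,b$ and consider the commutative subalgebra $B=\calo\oplus\calo(-1)a$ of $A_S$. Since $X^2=q_aI$, we can make $\calo^2$ a $B$-module by letting $a$ act as $X$. Put
\[ M(a,X)=A_S\otimes_B\calo^2 .\]
In other words, $M(a,X)$ is generated by a row $u=(u_1,u_2)$ of global sections subject to the relation $a\cdot u=uX$. By lemma~\ref{lbasis}, $A_S=B\oplus bB(-1)$ as a right $B$-module, so
\begin{equation} \label{efree}
M(a,X)=\calo u_1\oplus\calo u_2\oplus\calo(-1)bu_1\oplus\calo(-1)bu_2 .
\end{equation}
By lemma~\ref{lproj}, this is a family of $A$-line bundles. Its fibres have degree $-2$ on $\PP^2$, with $\chi=2$ and $H^1=0$. So $n=1$ by (\ref{edouble}), and $c_2=1$ by lemma~\ref{lchern}(4).

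\begin{lemma} \label{liso}
$M(a,X)\simeq M(a',X')$ if and only if the two roots are equivalent.
\end{lemma}
\textbf{Proof.} Equivalent roots differ by rescaling the relation and changing the generators. Conversely, by (\ref{efree}) an isomorphism carries the generators of $M(a',X')$ to $ug$ for some $g\in\GL_2(R)$. Writing $a'=\lambda a+\nu b$, we get
\[ ugX'=a'\cdot ug=\lambda uXg+\nu(b\cdot u)g .\]
Comparing components in (\ref{efree}) gives $\nu=0$ and $X'=\lambda g^{-1}Xg$. Finally, $\lambda$ is a unit because $a'$ is primitive. \qed

\vspace{2mm}

The main step is to show that there are no other families.

\begin{prop} \label{pcramer}
A family $M$ of $A$-line bundles with $n=1$ and $c_2\leq1$ is isomorphic to some $M(a,X)$ locally on $S$. In particular, $c_2=1$.
\end{prop}
\textbf{Proof.} Fix a closed point $p$ of $S=\Spec R$. We shrink $S$ around $p$ whenever necessary. Suppose for the moment that $M$ has sections $u_1,u_2$ whose restrictions to $M_p$ are linearly independent over $k$.

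Since $H^1(\oy)=0$, an isomorphism $\det M_p\simeq L(H)$ extends to identify $\det M$ with the pullback of $L(H)$. Hence we may put
\[ a:=u_1\wedge u_2\in W\otimes R .\]
If $a(p)=0$, then the two sections generate a rank one subsheaf of $M_p$. Its reflexive hull is a line bundle $\oy(D)\subset M_p$ with $h^0\geq2$, and $D.H\leq1$ by lemma~\ref{lchern}(3). This contradicts (\ref{erigid}). So $a(p)\neq0$, and we may assume that $a$ is primitive.

Now let $a$ act on $M$. By (\ref{eaction}) and Cramer's rule,
\[ a\cdot u_j=(u_1\wedge u_2)\otimes\bar u_j=(\bar u_j\wedge u_2)\,u_1+(u_1\wedge\bar u_j)\,u_2 .\]
The coefficients on the right are sections of $L^{-1}\otimes\det M$, which is the pullback of $\oy(H)$. They are therefore linear forms over $R$, and we have $a\cdot u=uX$ for a matrix $X$ of linear forms. Linear forms are central, so
\[ q_au=a\cdot(a\cdot u)=(a\cdot u)X=uX^2 .\]
Wedging with $u_1$ and $u_2$ shows that $fa=0$ for every entry $f$ of $X^2-q_aI$. By lemma~\ref{lbasis} these entries vanish, so $(a,X)$ is a root. The sections $u_1,u_2$ now define a map $M(a,X)\lm M$ which is non-zero over $p$. By lemma~\ref{lchern}(2) it is an isomorphism over $p$, and hence near $p$.

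It remains to find $u_1,u_2$. Lemma~\ref{lchern}(4) gives $h^0(M_p)\geq3-c_2\geq2$. So the argument above applies to $M_p$ itself, as a family over $\Spec k$, and (\ref{efree}) shows that $H^1(M_p)=0$. Two independent sections of $M_p$ therefore extend to $M$. \qed

\begin{thm}[Chan--Kulkarni] \label{tmain}
The first Chern classes of $A$-line bundles are the classes $L+nH$ with $n\in\Z$. For $c_1=L+nH$, the minimal second Chern class is $\lceil n^2/2\rceil$. The coarse moduli scheme of $A$-line bundles with these Chern classes is the reduced point $\Spec k$ if $n$ is even. If $n$ is odd, it is the smooth projective genus two curve $C$ of (\ref{ecurve}).
\end{thm}
\textbf{Proof.} No other first Chern class occurs, by lemma~\ref{lchern}(1). Twisting by $\calo(1)$ is an isomorphism of moduli functors which sends $(n,c_2)$ to $(n+2,c_2+2n+2)$. It preserves $2c_2-n^2$, so we may assume that $n=0$ or 1.

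For $n=0$, the module $A$ has $c_2=0$, and the theorem follows from proposition~\ref{ppoint} and lemma~\ref{lcoarse}.

Let $n=1$. Roots over $k$ exist by lemma~\ref{lnormal}, so $c_2=1$ occurs, and it is minimal by proposition~\ref{pcramer}. That proposition also shows that a family over $S$ is locally of the form $M(a,X)$. The pair $(a,y(X))$ defines a morphism to $C$ by lemma~\ref{lnormal}. By lemma~\ref{liso}, another choice of root changes this pair to $(\lambda a,\lambda^3y(X))$, which defines the same morphism. The local morphisms therefore glue, and we obtain a natural transformation $\kappa:\calm\lm\Hom(-,C)$.

A morphism $S\lm C$ is given locally by a pair $(a,y)$ with $a$ primitive and $y^2=d(a)$. By lemma~\ref{lnormal}, it comes \'etale locally from a root, hence from a family. If two families give the same morphism, then locally we can rescale their roots to have the same $a$ and the same $y$. By lemma~\ref{lnormal} again, the families are \'etale locally isomorphic. Lemma~\ref{lcoarse} now shows that $C$ is the coarse moduli scheme. \qed

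\vspace{2mm}

The answer is unchanged if one admits torsion-free modules of rank one, as in \cite{HS}. Indeed, if such a module is not a line bundle, then its reflexive hull is a line bundle (lemma~\ref{lproj}) with the same $c_1$ and smaller $c_2$.

We also recover the description in \cite{CK} of the six ramification points. The map $C\lm|F|$ sends $M$ to the divisor of $u_1\wedge u_2$. So the unique point over a singular fibre $F_1+F_2$ is the line bundle $A\otimes_Y\oy(F_1)$, which splits on $Y$ as $\oy(F_1)\oplus\oy(F_2)$.

\end{document}
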